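\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Splitting One Threshold at a Time: A Short Proof of the
Dean--Dupuis Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multilevel splitting is used to estimate the small probability that a Markov
chain reaches a set $B$ before a set $A$. Dean and Dupuis found the
exponential decay rate of the second moment of the estimator when the
thresholds are level sets of a subsolution. We give a short proof of their
theorem under the same hypotheses, with random offspring numbers and unequal
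weights allowed. Starting from ordinary Monte Carlo, the thresholds are added
one at a time, and the second moment is shown to obey a scalar linear
recursion. No analysis of the tree of particles is needed. The same argument
gives the criterion for subexponential growth of the number of particles.
\end{abstract}

\section{Introduction}

When an event is rare, almost all the trajectories in a direct simulation miss
it. Multilevel splitting addresses this by surrounding the target with nested
thresholds, usually level sets of an \textit{importance function} $V$. A
trajectory that crosses a new threshold is replaced by several weighted
copies, and the estimate is the total weight that arrives at the target. Both
the accuracy and the cost of the method depend on the choice of $V$.

Dean and Dupuis \cite{deadup} described this dependence under a large
deviation scaling. Their main theorem, in Section 4 of that paper, gives the
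exact decay rate of the second moment when a suitable multiple of $V$ is a
subsolution. The proof passes to an auxiliary algorithm in which killed
particles go on branching, so that weights and trajectories become
independent. It then computes the moments of the weights in each generation,
expands the square of the estimator over pairs of particles, and groups the
pairs by last common ancestor. Later work treats schemes with additional
killing \cite{deadup2} and gives polynomial bounds for Jackson networks
\cite{blaledshi}; see also the book \cite{buddup}. Another route to the
variance of a splitting scheme is a martingale decomposition over generations
\cite{del,webarisim}, which also follows the whole weighted population.

Here we keep the starting point fixed and vary the algorithm. Let $s_{j}$ be
the estimator that uses only the $j$ innermost thresholds, so that $s_{0}$ is
ordinary Monte Carlo. The proof rests on two observations.

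\begin{itemize}
\item The estimator $s_{j+1}$ is a weighted sum of copies of $s_{j}$ that
share a trajectory up to the added threshold. Squaring this one sum gives
$Es_{j+1}^{2}=\alpha Es_{j}^{2}+\beta g_{j}$, where $\alpha $ and $\beta $ are
constants and $g_{j}$ involves a single trajectory of the chain. This replaces
the auxiliary algorithm, the weight calculations and the sum over ancestors.

\item The numbers $g_{j}$ are monotone, so the large deviation hypothesis is
needed at only finitely many fixed levels. This also supplies a step left
implicit in \cite{deadup}, where the hypothesis is stated for a fixed level
and applied to levels that move with the scaling parameter.
\end{itemize}

The ingredients have precedents. Induction on the number of thresholds is not
our idea: as we recall it, this is how M.\ and J.\ Vill\'{e}n-Altamirano
\cite{vilvil} obtain the mean and variance of the RESTART estimator. The
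formula that solves the recursion is, up to indexing, the one reached in
\cite{deadup}. Versions for deterministic splitting appear in \cite{ghsz} and
in \cite{laglez}, where the effect of deleting a threshold is deduced from the
formula. Our contribution is the resulting short proof of the theorem of
\cite{deadup} in its full generality. It uses the strong Markov property and
the inequalities of Jensen and Cauchy--Schwarz, and no result from the works
just cited.

Section 2 gives the assumptions, describes the algorithm and derives the
recursion. The theorem is proved in Section 3. Section 4, which is not needed
for the theorem, applies the same argument to the number of particles.

\section{Problem Formulation}

\subsection{Setting and Large Deviation Assumptions}

For each $n$, let $X^{n}$ be a time-homogeneous Markov chain with values in
$D\subset \mathbb{R}^{d}$, and let $A$ and $B$ be disjoint Borel subsets of
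$D$. For a Borel set $C$, write $Y_{C}^{n}$ for the position of $X^{n}$ at the
first time $i\geq 0$ with $X_{i}^{n}\in A\cup C$. If there is no such time,
$Y_{C}^{n}$ is a cemetery state, which is treated as a point of $A$. We wish
to estimate
\[
p^{n}(y)\doteq P_{y}\{Y_{B}^{n}\in B\}
\]
at $y=x_{n}$, where $x_{n}\rightarrow x\in D\backslash (A\cup B)$. Note that
$p^{n}=0$ on $A$ and $p^{n}=1$ on $B$.

A \textit{path} is an absolutely continuous map $\phi :[0,t]\rightarrow D$
with $t<\infty $. Its \textit{cost} is $\int_{0}^{t}L(\phi (s),\dot{\phi}
(s))ds$, for a given $L:\mathbb{R}^{d}\times \mathbb{R}^{d}\rightarrow
[0,\infty ]$. Let $\mathcal{J}(y,y^{\prime })$ be the infimum of the cost over
paths from $y$ to $y^{\prime }$, and $W(y)$ the infimum over paths from $y$ to
$B$ that avoid $A$.

An importance function is a continuous $V:D\rightarrow \mathbb{R}$ with
$V\leq 0$ on $B$. As is implicit in \cite{deadup}, we take $V(x)\geq 0$. Put
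$L_{z}\doteq \{y\in D:V(y)\leq z\}$. Boundaries are relative to $D$, so that
$V=z$ on $\partial L_{z}$. Finally, for $C\supset B$ define
\[
g^{n}(C)\doteq E_{x_{n}}\left[ p^{n}(Y_{C}^{n})^{2}\right] .
\]
In this notation the two assumptions of \cite{deadup} read as follows.

\begin{condition}
\label{c1}$\lim_{n\rightarrow \infty }-\frac{1}{n}\log p^{n}(x_{n})=W(x)$.
\end{condition}

\begin{condition}
\label{c2}For each $z\in [0,V(x)]$,
\[
\liminf_{n\rightarrow \infty }-\frac{1}{n}\log g^{n}(L_{z})\geq
W(x)+\inf_{y\in \partial L_{z}}W(y).
\]
\end{condition}

By the strong Markov property, $p^{n}(Y_{C}^{n})$ is the conditional
probability of $\{Y_{B}^{n}\in B\}$ given the trajectory up to its entrance
into $A\cup C$. A larger set is entered no later, so Jensen's inequality for
conditional expectations gives
\begin{equation}
g^{n}(C^{\prime })\leq g^{n}(C)\leq g^{n}(B)=p^{n}(x_{n})\qquad \text{if }
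B\subset C\subset C^{\prime }.  \label{mono}
\end{equation}

\subsection{The Splitting Algorithm}

Fix a level size $\Delta >0$. The thresholds are the increasing sets
$C_{0}^{n}\doteq B$ and $C_{j}^{n}\doteq L_{(j-1)\Delta /n}$, $j\geq 1$. Let
$l_{n}\doteq \min \{j\geq 0:x_{n}\in C_{j}^{n}\}$. Since $V$ is continuous,
$l_{n}/n\rightarrow V(x)/\Delta $.

A splitting mechanism consists of a random index $M$ with finitely many
values, an offspring number $r(M)\leq R$, and nonnegative weights
$w_{1}(M),\ldots ,w_{r(M)}(M)$. As in \cite{deadup}, the mechanism is assumed
unbiased, meaning that $E\sum_{i}w_{i}(M)=1$. Set
\[
u\doteq Er(M),\qquad \alpha \doteq E\sum_{i}w_{i}(M)^{2},\qquad \beta \doteq
E\sum_{i\neq k}w_{i}(M)w_{k}(M).
\]

Each particle has a weight and a \textit{rank}, which is the number of
thresholds it has left to use. Particles move independently according to the
law of $X^{n}$, and are removed if they enter $A$.

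\begin{itemize}
\item A particle of rank $j+1$ runs until it is in $A\cup C_{j}^{n}$, which
may take no steps. If it is then outside $A$, it draws an independent copy of
$M$ and is replaced by $r(M)$ particles of rank $j$ at the same position. The
weight of the $i$th is $w_{i}(M)$ times that of the parent.

\item A particle of rank $0$ runs until it is in $A\cup B$, and scores its
weight if it is then in $B$.
\end{itemize}

Let $s_{j}^{n}$ be the total score that results from one particle of rank $j$
and weight $1$, and let $E_{y}$ indicate that this particle starts at $y$. The
estimator of \cite{deadup} is $s_{\mathrm{SA}}^{n}\doteq s_{l_{n}}^{n}$,
started at $x_{n}$. Its generation $k$ consists of the particles of rank
$l_{n}-k$, and those of rank $0$ are born in $B$ and score at once. We have,
however, defined $s_{j}^{n}$ for every rank and every starting point, and so
can compare consecutive ranks.

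\begin{lemma}
\label{lem}For all $y\in D$ and $j\geq 0$ we have $E_{y}s_{j}^{n}=p^{n}(y)$.
Moreover,
\begin{equation}
E_{x_{n}}\left[ (s_{j+1}^{n})^{2}\right] =\alpha E_{x_{n}}\left[
(s_{j}^{n})^{2}\right] +\beta g^{n}(C_{j}^{n}).  \label{rec}
\end{equation}
\end{lemma}

\begin{proof}
Run the chain from $y$ until it enters $A\cup C_{j}^{n}$, at the point
$Y=Y_{C_{j}^{n}}^{n}$. Given $Y$, let $\xi _{1},\ldots ,\xi _{R}$ be
independent copies of $s_{j}^{n}$ started at $Y$; they all vanish if $Y\in A$.
Take $M$ independent of these variables and of $Y$. Then, for estimators
started at $y$,
\begin{equation}
s_{j+1}^{n}\overset{d}{=}\sum_{i=1}^{r(M)}w_{i}(M)\xi _{i},\qquad s_{j}^{n}
\overset{d}{=}\xi _{i}\quad \text{for each }i.  \label{law}
\end{equation}
The first identity is the rule for rank $j+1$. For the second, the thresholds
are nested, so nothing happens to a particle of rank $j$ before it enters
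$A\cup C_{j}^{n}$. By the strong Markov property it can be stopped there and
restarted without changing the law of its score.

Taking means in (\ref{law}) gives $E_{y}s_{j+1}^{n}=E_{y}s_{j}^{n}$, so all
these means equal $E_{y}s_{0}^{n}=p^{n}(y)$. As this holds for every starting
point, $E[\xi _{i}\xi _{k}|Y]=p^{n}(Y)^{2}$ for $i\neq k$. Now take $y=x_{n}$
and square the sum in (\ref{law}). The diagonal terms have total mean $\alpha
E_{x_{n}}[(s_{j}^{n})^{2}]$, and the others have total mean $\beta
g^{n}(C_{j}^{n})$.
\end{proof}

\section{Asymptotic Performance}

Define $\bar{W}\doteq (\log u)V/\Delta $. It is called a \textit{subsolution}
if $\bar{W}\leq 0$ on $B$ and
\[
\bar{W}(y)-\bar{W}(y^{\prime })\leq \mathcal{J}(y,y^{\prime })\qquad
\text{for all }y,y^{\prime }\in D\backslash (A\cup B).
\]
A subsolution satisfies $\bar{W}\leq W$. Indeed, let $\phi $ be a path from
$y$ to $B$ that avoids $A$, and let $t_{0}\doteq \inf \{s:\phi (s)\in B\}$. By
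continuity $\bar{W}(\phi (t_{0}))\leq 0$, which settles the case $t_{0}=0$.
Otherwise the cost of $\phi $ is at least $\mathcal{J}(y,\phi (s))\geq
\bar{W}(y)-\bar{W}(\phi (s))$ for each $s<t_{0}$, and we let $s\uparrow t_{0}$.

\begin{theorem}[Dean and Dupuis]
\label{thm}If $\bar{W}$ is a subsolution and Conditions \ref{c1} and \ref{c2}
hold, then
\[
\lim_{n\rightarrow \infty }-\frac{1}{n}\log E_{x_{n}}\left[
(s_{\mathrm{SA}}^{n})^{2}\right] =W(x)-V(x)\frac{\log \left(
E\sum_{i=1}^{r(M)}w_{i}(M)^{2}\right) }{\Delta }.
\]
\end{theorem}

\begin{proof}
Divide (\ref{rec}) by $\alpha ^{j+1}$ and sum over $j<l_{n}$. Since
$s_{0}^{n}$ is an indicator with mean $p^{n}(x_{n})$,
\begin{equation}
Q_{n}\doteq \alpha ^{-l_{n}}E_{x_{n}}\left[ (s_{\mathrm{SA}}^{n})^{2}\right]
=p^{n}(x_{n})+\beta \sum_{j=0}^{l_{n}-1}\alpha ^{-j-1}g^{n}(C_{j}^{n}).
\label{sum}
\end{equation}
Because $l_{n}/n\rightarrow V(x)/\Delta $, the assertion is that
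$-\frac{1}{n}\log Q_{n}\rightarrow W(x)$. The upper bound on this limit
follows from $Q_{n}\geq p^{n}(x_{n})$ and Condition \ref{c1}.

For the lower bound put $\gamma \doteq -(\log \alpha )/\Delta $. The
Cauchy--Schwarz inequality gives $1=(E\sum_{i}w_{i}(M))^{2}\leq u\alpha $,
that is, $\gamma \leq (\log u)/\Delta $. Hence $W\geq \bar{W}\geq \gamma z$ on
$\partial L_{z}$ when $z\geq 0$, and Condition \ref{c2} yields
\begin{equation}
\liminf_{n\rightarrow \infty }-\frac{1}{n}\log \left[ e^{n\gamma
z}g^{n}(L_{z})\right] \geq W(x),\qquad z\in [0,V(x)].  \label{key}
\end{equation}
Fix $\varepsilon >0$, let $F$ be the finite set of multiples of $\varepsilon $
in $[0,V(x)]$, and take $n$ so large that $V(x_{n})\leq V(x)+\varepsilon $. If
$1\leq j<l_{n}$, then $x_{n}\notin C_{j}^{n}$, so the level $t\doteq
(j-1)\Delta /n$ lies in $[0,V(x)+\varepsilon ]$. Choose $z\in F$ with $z\leq
t\leq z+2\varepsilon $. By (\ref{mono}),
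\[
\alpha ^{-j-1}g^{n}(C_{j}^{n})=\alpha ^{-2}e^{n\gamma t}g^{n}(L_{t})\leq
\alpha ^{-2}e^{2n|\gamma |\varepsilon }e^{n\gamma z}g^{n}(L_{z}).
\]
For $j=0$ we have $g^{n}(C_{0}^{n})=p^{n}(x_{n})$. Therefore
\[
Q_{n}\leq \left( 1+\frac{\beta }{\alpha }\right) p^{n}(x_{n})+\frac{\beta
l_{n}}{\alpha ^{2}}\,e^{2n|\gamma |\varepsilon }\max_{z\in F}e^{n\gamma
z}g^{n}(L_{z}).
\]
Since $l_{n}=O(n)$, Condition \ref{c1} and (\ref{key}) give $\liminf_{n}
-\frac{1}{n}\log Q_{n}\geq W(x)-2|\gamma |\varepsilon $. Now let $\varepsilon
\downarrow 0$.
\end{proof}

\bigskip

When all the weights equal $1/u$ we have $\alpha =1/u$, and the rate is
$W(x)+\bar{W}(x)$. If in addition $\bar{W}(x)=W(x)$, the rate is $2W(x)$,
which by Jensen's inequality no unbiased estimator can exceed. This is the
design rule of \cite{deadup}.

\begin{remark}
\emph{The subsolution property and Condition \ref{c2} enter only through
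(\ref{key}). If $\beta >0$, the conclusion of the theorem in turn implies
(\ref{key}) for $0\leq z<V(x)$. To see this, keep only the term $j=1+\lfloor
nz/\Delta \rfloor $ in (\ref{sum}); by (\ref{mono}), $Q_{n}\geq \beta \alpha
^{-j-1}g^{n}(L_{z})$ for large $n$. A related level-by-level criterion for
adaptive splitting is given in \cite{cermarrou}.}
\end{remark}

\section{Stability}

The algorithm is \textit{stable} if the expected total number of particles is
$e^{o(n)}$. Let $N_{k}^{n}$ be the number of particles of rank $k$, and put
$h^{n}(C)\doteq P_{x_{n}}\{Y_{C}^{n}\notin A\}$. This is the probability of
reaching $C$ before $A$, and it increases with $C$. A particle of rank $k+1$
started at $x_{n}$ has on average $uh^{n}(C_{k}^{n})$ offspring. For $j>k$,
the identities (\ref{law}) remain true when scores are replaced by numbers of
descendants of rank $k$ and the weights by $1$. Each added threshold thus
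multiplies the mean by $u$, and
\begin{equation}
E_{x_{n}}N_{k}^{n}=u^{l_{n}-k}h^{n}(C_{k}^{n}),\qquad 0\leq k<l_{n}.
\label{count}
\end{equation}
In particular the algorithm is stable when $u\leq 1$.

\begin{proposition}
Let $u>1$ and $U\doteq \{y\in D:0<V(y)<V(x)\}$.

(a) The algorithm is stable if $\bar{W}(x)-\bar{W}(y)\leq \mathcal{J}(x,y)$
for all $y\in U$ and
\[
\limsup_{n\rightarrow \infty }\frac{1}{n}\log h^{n}(L_{z})\leq -\inf_{y\in
L_{z}}\mathcal{J}(x,y),\qquad z\in [0,V(x)].
\]

(b) It is not stable if there is $y\in U$ with $\bar{W}(x)-\bar{W}(y)>
\mathcal{J}(x,y)$ such that, for all small open balls $S$ of $D$ centered at
$y$,
\[
\liminf_{n\rightarrow \infty }\frac{1}{n}\log h^{n}(S)\geq -\mathcal{J}(x,y).
\]
\end{proposition}

\begin{proof}
Write $c\doteq (\log u)/\Delta >0$, so that $\bar{W}=cV$.

(a) If $0\leq z<V(x)$, a path from $x$ to $L_{z}$ visits points of $U$ where
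$V$ is arbitrarily close to $z$, and so costs at least $c(V(x)-z)$. Thus
$h^{n}(L_{z})\leq e^{-nc(V(x)-z)+o(n)}$, a bound that is trivial for $z\geq
V(x)$. Given $\varepsilon >0$ and $k<l_{n}$, round $k\Delta /n$ up to a
multiple $z$ of $\varepsilon $. Then $C_{k}^{n}\subset L_{z}$ and
$u^{l_{n}-k}\leq e^{nc(V(x)-z+\varepsilon )+o(n)}$. Only finitely many values
of $z$ occur, so (\ref{count}) is at most $e^{nc\varepsilon +o(n)}$ uniformly
in $k$. Sum over the $O(n)$ ranks and let $\varepsilon \downarrow 0$.

(b) Choose $z\in (V(y),V(x))$ with $c(V(x)-z)>\mathcal{J}(x,y)$, and a small
ball $S\subset L_{z}$ centered at $y$. For $k=1+\lceil nz/\Delta \rceil $ and
large $n$ we have $S\subset C_{k}^{n}$ and $k<l_{n}$. Then (\ref{count}) grows
at exponential rate at least $c(V(x)-z)-\mathcal{J}(x,y)>0$.
\end{proof}

\bigskip

Parts (a) and (b) correspond to the two propositions in Section 3 of
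\cite{deadup}. A subsolution satisfies the first hypothesis of (a) whenever
$A$ does not meet $U$. If $A$ does meet $U$, we require the inequality at
those points too, as does the proof in \cite{deadup}.

\begin{thebibliography}{99}

\bibitem{blaledshi} J.~Blanchet, K.~Leder, and Y.~Shi. \newblock Analysis of a
splitting estimator for rare event probabilities in Jackson networks.
\newblock \emph{Stochastic Systems}, 1:306--339, 2011.

\bibitem{buddup} A.~Budhiraja and P.~Dupuis. \newblock \emph{Analysis and
Approximation of Rare Events: Representations and Weak Convergence Methods}.
\newblock Springer, New York, 2019.

\bibitem{cermarrou} F.~C\'{e}rou, S.~Martel, and M.~Rousset. \newblock
Fluctuations of rare event simulation with Monte Carlo splitting in the small
noise asymptotics. \newblock arXiv:2212.04750, 2022.

\bibitem{deadup} T.~Dean and P.~Dupuis. \newblock Splitting for rare event
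simulation: a large deviation approach to design and analysis. \newblock
\emph{Stochastic Process. Appl.}, 119:562--587, 2009. \newblock References in
the text are to arXiv:0711.2037.

\bibitem{deadup2} T.~Dean and P.~Dupuis. \newblock The design and analysis of
a generalized RESTART/DPR algorithm for rare event simulation. \newblock
\emph{Ann. Oper. Res.}, 189:63--102, 2011.

\bibitem{del} P.~Del Moral. \newblock \emph{Feynman--Kac Formulae:
Genealogical and Interacting Particle Systems with Applications}. \newblock
Springer, New York, 2004.

\bibitem{ghsz} P.~Glasserman, P.~Heidelberger, P.~Shahabuddin, and T.~Zajic.
\newblock Multilevel splitting for estimating rare event probabilities.
\newblock \emph{Oper. Res.}, 47:585--600, 1999.

\bibitem{laglez} A.~Lagnoux and P.~Lezaud. \newblock Multilevel branching
splitting algorithm for estimating rare event probabilities. \newblock
arXiv:1602.02893, 2016.

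\bibitem{vilvil} M.~Vill\'{e}n-Altamirano and J.~Vill\'{e}n-Altamirano.
\newblock Analysis of RESTART simulation: theoretical basis and sensitivity
study. \newblock \emph{European Trans. Telecommun.}, 13:373--385, 2002.

\bibitem{webarisim} R.~J. Webber, D.~Aristoff, and G.~Simpson. \newblock A
splitting method to reduce MCMC variance. \newblock arXiv:2011.13899, 2020.

\end{thebibliography}

\end{document}
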